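# Maximum-Density Segments in Linear Time and Constant Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum-density segment problem asks for a densest consecutive part of a weighted sequence whose width lies between two given bounds. It is known to be solvable in linear time, but the known linear-time algorithms need Θ(n) words of working memory in the worst case. We give a deterministic algorithm that runs in O(n) worst-case time, never writes to its input, and uses O(1) words. It handles all positive widths and all bounds. We also show that for packed binary sequences, the case that models GC content in DNA, the problem can be solved in the optimal time O(n/log n).

## 1. Introduction

The input is a sequence of pairs $(a_1,w_1),\dots,(a_n,w_n)$ with all $w_t>0$, and bounds $0<L\le U\le\infty$. A segment is a run of consecutive entries. Its *width* is the sum of its $w_t$, and its *density* is the sum of its $a_t$ divided by its width. The task is to find a segment of maximum density among those with width in $[L,U]$, or to report that there is none.

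### Previous results

For unit widths and $U=\infty$, Huang [9] observed that some optimal segment has width at most $2L-1$, which gives time $O(nL)$. Lin, Jiang and Chao [12] improved this to $O(n\log L)$.

Goldwasser, Kao and Lu [7] obtained time $O(n)$ when $U=\infty$ or all widths are 1, and time $O(n+n\log(U-L+1))$ when all $w_t\ge1$. Chung and Lu [5] gave an online $O(n)$-time algorithm for arbitrary positive widths. Linear time is also obtained in the journal version [8] of [7], by Alam and Mukhopadhyay [2], and by Curtis and Mu [6].

All these linear-time algorithms store convex hulls, or the equivalent right-skew partitions, of parts of the input. The best space bound stated for them is $O(U)$ words (see [2]; read $U$ as the number of entries in a window). This is $\Theta(n)$ in the worst case.

The general compressed-stack method of Barba et al. [4] does not reach constant space in linear time. Where it applies, it gives linear time with $O(n^\varepsilon)$ words, or time $O(n^{1+\varepsilon})$ with $O(\log n)$ words. With $O(1)$ words its time bound is roughly quadratic.

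### New results

**Theorem 1.** For arbitrary positive widths and arbitrary $L$ and $U$, a maximum-density segment can be found deterministically in $O(n)$ worst-case time with $O(1)$ words of working memory. The input is read-only and is accessed only through $O(1)$ pointers, which are moved one position at a time or copied.

Both bounds are optimal, since the input must be read and the answer occupies two words. To my knowledge, Theorem 1 is new even for unit widths and $U=\infty$.

In the motivating application, $w_t=1$ and $a_t\in\{0,1\}$ records whether nucleotide $t$ is G or C. In this case the running time can be improved as well.

**Theorem 2.** Let all $w_t=1$ and all $a_t\in\{0,1\}$, with the $a_t$ packed $\Theta(\log n)$ to a word. For every fixed $\varepsilon>0$, a maximum-density segment can be found deterministically in $O(n/\log n)$ time, including all preprocessing, with $O(n^\varepsilon)$ words of working memory.

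This time is optimal, because for $L=U=1$ the algorithm must find a 1 if there is one. The best previous bound I know for this case is $O(n)$.

### Model

We use the standard constant-workspace model. A word holds either an $O(\log n)$-bit integer, with the usual arithmetic and bitwise operations, or a number on which we perform exact addition, subtraction, multiplication and comparison. Any recursion stack counts as working memory.

Prefix sums are not assumed to be given, and nothing is encoded in the digits of real numbers. Every numerical test in the proof of Theorem 1 is the sign of a fixed polynomial of degree at most two in $L$, $U$ and $O(1)$ prefix sums. So if the input numbers are $O(\log n)$-bit integers, the algorithm uses $O(\log n)$ bits in total.

### Approach

We use three existing ideas:

- Densities are slopes between prefix-sum points (Kim [11]).
- The two-sided width constraint can be split into one-sided subproblems [7, 2]. We call these *staircases*.
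- When every left endpoint in one range may be matched with every right endpoint in another, the best pair is a common tangent. Abrahamsen's lockstep scan [1] finds it in linear time and constant space.

Halving a staircase gives one tangent problem and two half-size staircases, which leads only to time $O(n\log n)$. The main new step is a linear-time sweep (Section 3) that confines all remaining candidates to intervals covering at most a third of the staircase. There is no room to store these intervals. Section 4 shows how to rediscover them and how to keep the recursion stack in two words. Section 5 proves Theorem 2.

## 2. Reduction to staircases

Put $x_t=w_1+\dots+w_t$, $y_t=a_1+\dots+a_t$ and $P_t=(x_t,y_t)$ for $0\le t\le n$. Call a pair $(u,v)$ *feasible* if $L\le x_v-x_u\le U$. The density of entries $u+1,\dots,v$ is the slope of $P_uP_v$, so we want a feasible pair of maximum slope.

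A *cursor* stores $(t,x_t,y_t)$. It can be copied, or moved one step in either direction, in constant time. We access the points only through cursors. Theorem 1 will therefore hold for any list of points with strictly increasing $x$-coordinates that supports such cursors.

We first look for one feasible pair. For $u=0,1,\dots$, advance a second cursor to the first $v$ with $x_v-x_u\ge L$, and test whether $x_v-x_u\le U$. This takes $O(n)$ time. If no pair is found, we stop. Otherwise we may assume $U$ is finite, replacing $U=\infty$ by $x_n$.

Throughout, we keep the best feasible pair found so far, called the *incumbent*. We write $\lambda$ for its slope, stored as a fraction. To *offer* a feasible pair is to make it the incumbent if its slope exceeds $\lambda$. Thus **$\lambda$ never decreases**.

For a point $P=(x,y)$ let $H_\mu(P)=y-\mu x$. If $A$ is strictly left of $B$, then

$$\operatorname{slope}(A,B)>\mu\iff H_\mu(B)>H_\mu(A).\tag{1}$$

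### 2.1 Two separated runs

The next lemma is Abrahamsen's method [1] specialised to sorted points. We include a proof that needs no general-position assumption.

**Lemma 3.** Suppose we are given cursors at the ends of two nonempty runs of consecutive points, the first entirely left of the second. A pair of maximum slope with one point in each run can be found with $O(1)$ words, in time linear in the total length of the two runs.

*Proof.* List the first run as $A_1,\dots,A_\alpha$ from left to right. List the second as $B_1,\dots,B_\beta$ from right to left.

```
i, j, d ← 1
while i+d ≤ α or j+d ≤ β:
    μ ← slope(A_i, B_j)
    if      i+d ≤ α and slope(A_{i+d}, B_j) > μ:   i ← i+d;  d ← 1
    else if j+d ≤ β and slope(A_i, B_{j+d}) > μ:   j ← j+d;  d ← 1
    else:                                          d ← d+1
return (A_i, B_j)
```

With $\mu=\operatorname{slope}(A_i,B_j)$ we have $H_\mu(A_i)=H_\mu(B_j)$. The loop maintains, for all valid indices $r$,

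$$H_\mu(A_r)\ge H_\mu(A_i)\ \text{ if } r<i+d,\qquad H_\mu(B_r)\le H_\mu(B_j)\ \text{ if } r<j+d .$$

The third branch preserves this by (1).

In the first branch, (1) gives $H_\mu(A_{i+d})<H_\mu(A_i)$. In the second it gives $H_\mu(B_{j+d})>H_\mu(B_j)$. In either case the inequalities hold for the new $i,j$, for $d=1$, and for the old $\mu$. By the order of the two lists, $H_\mu(A_r)-H_\mu(A_i)$ for $r\le i$ and $H_\mu(B_j)-H_\mu(B_r)$ for $r\le j$ are nondecreasing functions of $\mu$. So the inequalities also hold for the new, larger $\mu$.

On termination, $H_\mu(A)\ge H_\mu(B)$ for all $A$ in the first run and $B$ in the second. By (1), the returned pair is optimal.

A move of $i$ or $j$ by $d$ pays for the $d$ iterations since the previous move. At most $\max(\alpha,\beta)$ iterations follow the last move. Four cursors suffice, and $d$ is reset by copying cursors. ∎

### 2.2 Staircases

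A *staircase* is a list of items, numbered from 0, in which each item is an *opener*, a *closer* or a *blank*. The openers, in list order, are copies of a run of consecutive points, and so are the closers. There are two types:

- In type I, openers serve as left endpoints and closers as right endpoints.
- In type II, openers serve as right endpoints and closers as left endpoints.

An *arc* is a pair of positions $(i,j)$ with $i<j$, where $i$ is an opener and $j$ is a closer. We require that every arc represents a feasible pair.

**Lemma 4.** There is a family of staircases of total length $O(n)$, each of length a power of two, such that every feasible pair is represented by an arc of one of them. The family can be enumerated in $O(n)$ time with $O(1)$ words. Each staircase supports $O(1)$-word cursors that move one item in either direction in constant time.

*Proof.* Let $D=U-L$. Partition the points greedily into groups. A group $G$ starts at the first unused point, whose abscissa we call $c$, and consists of all $u$ with $x_u\in[c,c+D]$. If $(u,v)$ is feasible and $u\in G$, then $v$ lies in one of

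$$V_1=\{v: c+L\le x_v\le c+U\},\qquad V_2=\{v: c+U<x_v\le c+U+D\}.$$

On $G\times V_1$ the upper bound holds automatically, so $(u,v)$ is feasible exactly when $x_u\le x_v-L$. Merge the openers $u\in G$, with keys $x_u$, and the closers $v\in V_1$, with keys $x_v-L$. Put openers first on ties. This is a type I staircase whose arcs are the feasible pairs in $G\times V_1$.

On $G\times V_2$ the lower bound holds automatically, so $(u,v)$ is feasible exactly when $x_v-U\le x_u$. Merge the openers $v\in V_2$, with keys $x_v-U$, and the closers $u\in G$, with keys $x_u$. Again put openers first on ties. This is a type II staircase whose arcs are the feasible pairs in $G\times V_2$.

Successive values of $c$ differ by more than $D$. Hence the sets $V_1$ of different groups are disjoint, and so are the sets $V_2$. The total length is at most $4(n+1)$. Padding each list with blanks to a power of two at most doubles this. The ends of $G$, $V_1$ and $V_2$ only move forward, so finding them takes $O(n)$ time in total.

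The merges are never written down. A staircase cursor consists of a position number and two point cursors marking how much of each run has been consumed. A forward step consumes the earlier of the two next items. A backward step gives back the later of the two last consumed items. Within the padding, only the position number changes. ∎

Fix a staircase. All intervals in the rest of this section and in Sections 3 and 4 are intervals of positions in it.

An arc is *live* if its slope exceeds the current $\lambda$. An interval *contains* an arc if it contains both ends, and it is *clean* if it contains no live arc. Since $\lambda$ never decreases, an arc that is not live never becomes live, and a clean interval stays clean. Our goal is to make the whole staircase clean.

The *height* $f(i)$ of an item representing the point $P$ is $-H_\lambda(P)$ in type I and $H_\lambda(P)$ in type II. Heights always refer to the current $\lambda$. By (1), in both types,

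$$\text{an arc }(i,j)\text{ is live}\iff f(i)>f(j).\tag{2}$$

We use two constant-space operations.

**Clear$(W,B)$**, for an interval $W$ that precedes an interval $B$. Every opener of $W$ forms an arc with every closer of $B$. Since $L>0$, these two sets of items are separated runs of points. If both are nonempty, apply Lemma 3 and offer the result. Afterwards no arc from $W$ to $B$ is live. Given cursors at the ends of $W$ and $B$, the time is $O(1+|W|+|B|)$.

**Finding the first live arc in $[g,q)$.** Scan forward from $g$, keeping the highest opener seen, and stop at the first closer strictly lower than it. By (2), this is the smallest closer of a live arc contained in $[g,q)$. The time is proportional to the distance scanned.

## 3. The sweep

Let $K=128$. The following procedure cuts an interval into blocks and eliminates all live arcs between different blocks. Each step looks back only a distance proportional to the current block size. The step either certifies that looking further back is unnecessary, or finds a long clean interval and doubles the block size.

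```
Sift(I = [p,q)):
    k ← p;  s ← 1
    while k < q:
        B ← [k, k+s) ∩ I;   Z ← [k−Ks, k) ∩ I;   W ← [k−3Ks, k) ∩ I
        Clear(W, B)
        θ ← minimum height of a closer in B   (+∞ if there is none)
        if k−Ks < p, or θ = +∞, or Z has a closer of height ≤ θ:
            k ← k+s;  s ← max(1, s/2)         (accept the block)
        else:
            s ← 2s                            (reject)
```

The variable $s$ is always a power of two. The accepted blocks $[k,k+s)$ are consecutive and cover $I$, and only the last can extend beyond $I$. They are used in the analysis but are not stored.

**Lemma 5.** Sift$(I)$ takes $O(|I|)$ time and $O(1)$ words. When it ends, every live arc $(i,j)$ contained in $I$ has a *witness*: a pair of integers $(k,s)$ with $s\ge1$ such that

$$[k-Ks,k)\text{ is a clean subinterval of }I,\qquad k\le i<j<k+4s.\tag{3}$$

*Proof.*

*Time and space.* An iteration takes $O(s)$ time and $O(1)$ words, including the walks from a cursor at $k$ to the ends of $B$, $Z$ and $W$. Each iteration increases $k+s$ by at least $s/2$. The value $s$ is doubled only when $Ks\le k-p<|I|$, so $s\le|I|$ throughout. Thus $k+s$ stays between $p$ and $q+2|I|$, and the values of $s$ over all iterations sum to $O(|I|)$.

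*A rejection certifies a clean interval.* At a rejection, $Z=[k-Ks,k)\subseteq I$, and $\theta$ is the height of some closer of $B$. Since $Z\subseteq W$ and Clear$(W,B)$ has just run, (2) shows that every opener of $Z$ has height at most $\theta$. Every closer of $Z$ has height greater than $\theta$. By (2), $Z$ is clean.

*Nearby blocks are small.* The quantity $k+2s$ never decreases. Just after a block $[e-\sigma,e)$ is accepted, we have $k=e$ and $2s\ge\sigma$. So at all later times

$$\sigma\le (k-e)+2s.\tag{4}$$

*No live arc in $I$ joins two different accepted blocks.* We use induction on the acceptances. Suppose $B$ is being accepted, with $k$ and $s$ not yet updated. Let $i\in[p,k)$ be an opener and $j\in B$ a closer. If $i\in W$, then $(i,j)$ is not live, because of Clear$(W,B)$.

Otherwise $p\le i<k-3Ks$. Then the first two acceptance conditions fail, so $Z$ has a closer $z$ with $f(z)\le\theta$. Let $[e-\sigma,e)$ be the accepted block containing $z$. Since $e>z\ge k-Ks$, inequality (4) gives

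$$e-\sigma\ \ge\ k-2(k-e)-2s\ >\ k-2Ks-2s\ \ge\ k-3Ks\ >\ i .$$

So $(i,z)$ is an arc joining two different blocks that were accepted earlier. By induction it is not live. Therefore

$$f(i)\le f(z)\le\theta\le f(j),$$

and $(i,j)$ is not live.

*Witnesses.* An arc in $I$ that is live at the end therefore lies in a single accepted block, whose size is at least 2. Only rejections increase $s$, so some rejection preceded the acceptance of this block. Let $(k,s)$ be the values tested at the last such rejection. Then $[k-Ks,k)$ is a clean subinterval of $I$.

From that rejection up to and including our block, every iteration is an acceptance. These blocks start at $k$ and have sizes $2s,s,s/2,\dots$. Each size is exactly half the previous one, because the last is still at least 2. Their total size is less than $4s$, which gives (3). ∎

## 4. Recursion in constant space

By Lemma 5, each remaining live arc lies in a short interval just after a much longer clean one. The distance travelled since the previous live arc therefore bounds the size of the next subproblem. This lets us find the subproblems without remembering the blocks.

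```
Solve(I = [p,q)):                       (|I| is a power of two)
    Sift(I)
    g ← p
    while [g,q) contains a live arc:
        j ← the smallest closer of such an arc
        ℓ ← the least power of two with ℓ ≥ (j−g)/16
        J ← an interval [p+rℓ, p+(r+2)ℓ) ⊆ I, with r an integer,
            that includes I ∩ [j−ℓ/2, j+ℓ/2)
        Solve(J)
        g ← left end of J
```

**Lemma 6.** Solve$(I)$ is well defined, terminates, and leaves $I$ clean. The intervals $J_1,J_2,\dots$ on which it directly recurses satisfy $|J_t|<|I|/4$ and $\sum_t|J_t|\le|I|/3$. Its total running time is $O(|I|)$.

*Proof.* We use induction on $|I|$. Call an arc in $I$ *residual* if it is live just after Sift$(I)$, and fix one witness for each residual arc. Every arc in $I$ that is live later is residual. For every witness $(k,s)$, the interval $[k-Ks,k)$ contains no residual arc.

Let $j_t$ and $J_t$ be the values of $j$ and $J$ in iteration $t$, and let $g_t$ be the left end of $J_t$. Put $j_0=g_0=p$ and $J_0=\emptyset$. We show that after $t$ iterations:

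- **(a)** the witness $(k,s)$ of every live arc in $I$ has $k>j_t$;
- **(b)** every witness $(k,s)$ with $k>j_t$ has $k-Ks\ge g_t$;
- **(c)** $0\le j_t-g_t\le|J_t|$.

For $t=0$ these hold because $k-Ks\ge p$ for every witness. Assume they hold for $t-1$.

By (a), (b) and (3), every live arc in $I$ is contained in $[g_{t-1},q)$. So if the loop stops now, $I$ is clean. Otherwise $j_t$ is the smallest closer of any live arc in $I$. Choose a live arc $(i_t,j_t)$ and put $\Delta_t=j_t-g_{t-1}$. The witness of this arc satisfies $j_{t-1}<k<j_t$ and $k\ge g_{t-1}+K$. Hence

$$j_t>j_{t-1},\qquad K<\Delta_t<|I| .$$

It follows that $8<\Delta_t/16\le\ell<\Delta_t/8<|I|/8$. Since $\ell$ and $|I|$ are powers of two, $I$ splits into cells of length $\ell$. An interval of $\ell$ positions meets at most two cells, and they are consecutive. So $J_t$ exists, and

$$|J_t|=2\ell<\Delta_t/4<|I|/4.\tag{5}$$

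Now take any arc $(i,j)$ in $I$ that is live just before the recursive call and whose witness has $k\le j_t$. By (a) and (b) for $t-1$, we have $Ks\le k-g_{t-1}\le\Delta_t$. Hence $4s\le\Delta_t/32\le\ell/2$. Also $j\ge j_t$. So (3) gives

$$i\ \ge\ k\ >\ j-4s\ \ge\ j_t-\ell/2,\qquad j\ <\ k+4s\ \le\ j_t+\ell/2 .$$

Thus $J_t$ contains $(i,j)$. By induction the recursive call makes $J_t$ clean, which proves (a).

In particular $J_t$ contains $(i_t,j_t)$. This proves (c) and shows that $g_t\le i_t$. If a witness had $k>j_t$ and $k-Ks<g_t$, then $[k-Ks,k)$ would contain the residual arc $(i_t,j_t)$, which is impossible. This proves (b).

The $j_t$ strictly increase, so the loop terminates. By (c), $\Delta_t\le(j_t-j_{t-1})+|J_{t-1}|$. Summing and using (5) gives $\sum_t\Delta_t\le|I|+\frac14\sum_t\Delta_t$. Therefore

$$\sum_t\Delta_t\le\tfrac43|I|,\qquad \sum_t|J_t|\le\tfrac13|I| .$$

For the running time, let every call begin and end with one global cursor at the left end of its interval. Apart from the recursive call, iteration $t$ scans from $g_{t-1}$ to $j_t$, computes $\ell$ and $r$, and walks back to $g_t$. This costs $O(\Delta_t)$. Sift, the last unsuccessful scan and the final walk back to $p$ cost $O(|I|)$.

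So a call costs $O(|I|)$ apart from its recursive calls. The intervals at recursion depth $d$ have total length at most $3^{-d}|I|$, and the total time is $O(|I|)$. ∎

**Lemma 7.** On a staircase of length $m$, Solve can be implemented in $O(m)$ time with $O(1)$ words, including the recursion stack.

*Proof.* Sift has finished before any recursive call is made. When Solve$(J)$ returns, we know $J$ and the global cursor is at its left end, which is the new $g$. To resume, the caller needs only the integers $p$ and $|I|$. There is a single recursive call site, so no return address is needed.

Keep two global integers $M$ and $C$, both initially 0. On a call from $I$ to $J=[p+r\ell,p+(r+2)\ell)$, let $R=|I|/\ell=2|I|/|J|$. Then $0\le r<R$. Set

$$M\leftarrow M+|I|,\qquad C\leftarrow CR+r .$$

The lengths of the suspended calls are distinct powers of two, decreasing with depth. So on return, $|I|$ is the value of the lowest set bit of $M$, which is the bitwise AND of $M$ and $-M$. We then recover $\ell=|J|/2$, $R=|I|/\ell$, $r=C\bmod R$ and $p=g-r\ell$. Finally we restore $M\leftarrow M-|I|$ and $C\leftarrow\lfloor C/R\rfloor$. The outermost call is recognised by $M=0$. All these steps take constant time.

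We always have $M<2m$. At depth $d$, the integer $C$ is less than the product of the radices $R$ of the suspended calls. This product telescopes to at most $2^dm$, and $d\le\log_4m$ by (5). So $C<m^2$, and both integers have $O(\log m)$ bits. ∎

**Proof of Theorem 1.** Find an initial incumbent as in Section 2. Enumerate the staircases of Lemma 4 and run Solve on each, reusing the same memory. By Lemma 6, every staircase is clean at the end. Every feasible pair is represented by an arc, so no feasible pair has slope greater than $\lambda$. The incumbent is feasible and has slope $\lambda$, so it is optimal. By Lemmas 4, 6 and 7, the total time is $O(n)$ and the working memory is $O(1)$ words. ∎

## 5. Packed binary sequences

We now prove Theorem 2. We use table lookup in the "Four Russians" style [3] to select $O(n/\log n)$ representative points, and apply Theorem 1 to them without storing them. The representatives are unevenly spaced; compression of this kind was the reason given in [7] for allowing general widths. The difficulty is that the right representatives depend on the unknown optimal density $\lambda^*\in[0,1]$.

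We may assume that $\varepsilon\le1$, that $n$ is large, and that $L$ and $U$ are integers with $1\le L\le U\le n$. Following Huang [9], we may also assume $U\le2L-1$: a feasible segment of length at least $2L$ splits into two feasible segments, one of which is at least as dense.

Let $b=\lfloor(\varepsilon/4)\log_2n\rfloor$. Divide the points $0,\dots,n$ into *tiles* of $b$ consecutive points, the last possibly shorter. Let

$$0=\varphi_0<\varphi_1<\dots<\varphi_F=1$$

be the fractions in $[0,1]$ with denominator at most $2b$. Then $F=O(b^2)$, and distinct fractions differ by at least $1/(4b^2)$. The *gain* of a pair at $\mu$ is

$$\gamma_\mu(u,v)=H_\mu(P_v)-H_\mu(P_u).$$

### Representatives

Call an ordered pair of tiles $(X,Y)$ *full* if every pair in $X\times Y$ is feasible, and *mixed* if some but not all are. The differences $v-u$ over $X\times Y$ form an interval of integers, so in a mixed pair one of them equals $L$ or $U$. Each tile therefore belongs to $O(1)$ mixed pairs, and they can be listed in constant time.

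For $0\le\tau<F$, let $\mu_\tau=(\varphi_\tau+\varphi_{\tau+1})/2$. The set $S_\tau$ of representatives consists of the following points, with ties broken by a fixed rule:

- in each tile, one point minimising $H_{\mu_\tau}$ and one maximising it;
- for each mixed pair $(X,Y)$, the two endpoints of a feasible pair in $X\times Y$ of maximum gain at $\mu_\tau$.

Each tile contains at least one and at most $O(1)$ representatives.

**Lemma 8.** Let $(u,v)$ be feasible, with $u$ in tile $X$ and $v$ in tile $Y$. For each $\tau$ there is a feasible pair $(u',v')\in X\times Y$ with both points in $S_\tau$ such that $\gamma_\mu(u',v')\ge\gamma_\mu(u,v)$ for all $\mu\in[\varphi_\tau,\varphi_{\tau+1}]$.

*Proof.* If $(X,Y)$ is full, take the chosen minimiser in $X$ and the chosen maximiser in $Y$. If it is mixed, take the pair chosen for it. In both cases the inequality holds at $\mu_\tau$.

The difference of the two gains has the form $\alpha-\beta\mu$ with integers $\alpha,\beta$ and $|\beta|\le2b$. Either it is constant, or its only zero is a fraction with denominator at most $2b$. So its sign is constant on $(\varphi_\tau,\varphi_{\tau+1})$. The inequality extends to the endpoints by continuity. ∎

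The choice made for a mixed pair, expressed as offsets within the two tiles, depends only on:

- the index $\tau$;
- the lengths of the two tiles and the fewer than $2b$ input bits inside them;
- the numbers $L-\delta$ and $U-\delta$, clipped to $[-b,b]$, where $\delta$ is the first index of $Y$ minus the first index of $X$.

The bits between the tiles do not matter, because they add the same amount to every gain. We tabulate all these choices by brute force. We also tabulate the choices for single tiles and the number of ones in every string of at most $b$ bits. This takes time and space $2^{2b}b^{O(1)}\le n^{\varepsilon/2}(\log n)^{O(1)}$, which is within both bounds of Theorem 2.

Call a run of consecutive tiles a *chunk*. Using the tables, a cursor can move through the points of $S_\tau$ in a chunk, in either direction, in constant time per step. It stores the current tile, the offset in that tile, and the number of ones between the start of the chunk and the start of the tile. It recomputes the $O(1)$ representatives of a tile when needed. Measuring $y$ from the start of the chunk does not change any slope.

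So Theorem 1 finds the best feasible pair of representatives in a chunk in time proportional to the number of its tiles.

### Processing a chunk

Start with the incumbent $(0,L)$, whose density is computed in $O(n/b)$ time. A chunk is processed in *rounds*:

1. Let $\tau$ be the largest index below $F$ with $\varphi_\tau\le\lambda$.
2. Find the best feasible pair of points of $S_\tau$ in the chunk, if there is one, and offer it.
3. If now $\lambda\le\varphi_{\tau+1}$, stop. Otherwise start another round.

When the rounds stop, $\lambda\in[\varphi_\tau,\varphi_{\tau+1}]$, and no feasible pair of representatives in the chunk has positive gain at $\lambda$. By Lemma 8 and (1), no feasible pair in the chunk has slope greater than $\lambda$.

The incumbent is kept from one chunk to the next, so $\tau$ never decreases. Every round that is not the last for its chunk forces $\tau$ to increase. There are therefore $O(b^2)$ such rounds over all chunks, and advancing $\tau$ takes $O(b^2)$ steps in total.

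### Proof of Theorem 2

It remains to choose chunks so that every feasible pair lies in one of them and the total time is $O(n/b)$.

*Case $L\le\sqrt n$.* Let $N=b\lceil2\sqrt n/b\rceil$, so that $N\ge U$ and $N=\Theta(\sqrt n)$. Use the chunks $[tN,(t+2)N)\cap[0,n]$ for $0\le t\le n/N$. Every feasible pair lies in one of them. There are $O(n/N+b^2)$ rounds, each costing $O(N/b)$. The total is $O(n/b+b\sqrt n)=O(n/b)$.

*Case $L>\sqrt n$.* Use the whole input as one chunk. Each round costs $O(n/b)$, and we show that there are $O(1)$ rounds.

An optimal pair $(u,v)$ has gain 0 at $\lambda^*$. Whatever $\tau$ is used in the first round, Lemma 8 provides a feasible pair $(u',v')$ of representatives in the same two tiles. Moving an endpoint by one position changes the gain at $\lambda^*$ by $|a_t-\lambda^*|\le1$ for some $t$. Thus $\gamma_{\lambda^*}(u',v')\ge-2b$. Since $v'-u'\ge L$, after the first round

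$$\lambda\ge\lambda^*-2b/L .$$

Every later round except the last moves $\lambda$ past a new fraction $\varphi_{\tau+1}\in[\lambda^*-2b/L,\lambda^*]$. This interval contains at most $1+8b^3/L=O(1)$ of the fractions.

In both cases the time is $O(n/b)=O(n/\log n)$. Apart from the tables and the list of fractions, the algorithm uses $O(1)$ words. ∎

## 6. A limit on streaming

The algorithm of Chung and Lu [5] is online, whereas ours revisits its input through several cursors. An algorithm that sees the input only as a stream cannot have the space bound of Theorem 1, as the following routine reduction shows.

**Proposition 9.** An algorithm that computes the maximum density in $\pi$ left-to-right passes with a single input head needs $\Omega(n/\pi)$ bits of memory. This holds even for binary inputs with unit widths and $L=U=n/2$, and even with bounded-error randomisation.

*Proof.* Let $n=4r$. Alice holds $\alpha\in\{0,1\}^r$ and writes the two bits $1-\alpha_e,\ \alpha_e$ for each $e=1,\dots,r$. Bob holds $\beta\in\{0,1\}^r$ and appends the two bits $\beta_e,\ 1-\beta_e$ for each $e$.

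A window of length $2r$ that starts after an even number of bits contains $r$ ones. The window that starts after $2e-1$ bits contains $r+\alpha_e+\beta_e-1$ ones. So the maximum density exceeds $1/2$ exactly when $\alpha_e=\beta_e=1$ for some $e$.

Deciding this is the set-disjointness problem, which needs $\Omega(r)$ bits of communication even with bounded error [10]. The players can simulate the algorithm by exchanging its memory contents at most $2\pi-1$ times. ∎

## References

1. M. Abrahamsen. An optimal algorithm for the separating common tangents of two polygons. SoCG 2015; corrected version arXiv:1511.04036.
2. M. S. Alam and A. Mukhopadhyay. Algorithms for the problems of length-constrained heaviest segments. arXiv:1108.4972, 2011.
3. V. L. Arlazarov, E. A. Dinic, M. A. Kronrod and I. A. Faradžev. On economical construction of the transitive closure of a directed graph. *Doklady Akademii Nauk SSSR* 194, 1970.
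4. L. Barba, M. Korman, S. Langerman, K. Sadakane and R. I. Silveira. Space-time trade-offs for stack-based algorithms. STACS 2013; revised version arXiv:1208.3663.
5. K.-M. Chung and H.-I Lu. An optimal algorithm for the maximum-density segment problem. *SIAM Journal on Computing* 34(2):373–387; arXiv:cs/0311020, 2003.
6. S. Curtis and S.-C. Mu. Calculating a linear-time solution to the densest-segment problem. *Journal of Functional Programming* 25, 2015.
7. M. H. Goldwasser, M.-Y. Kao and H.-I Lu. Linear-time algorithms for computing maximum-density sequence segments with bioinformatics applications. arXiv:cs/0207026, 2002.
8. M. H. Goldwasser, M.-Y. Kao and H.-I Lu. Journal version of [7]. *Journal of Computer and System Sciences* 70(2):128–144, 2005.
9. X. Huang. An algorithm for identifying regions of a DNA sequence that satisfy a content requirement. *Computer Applications in the Biosciences* 10(3):219–225, 1994.
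10. B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. *SIAM Journal on Discrete Mathematics* 5(4):545–557, 1992.
11. S. K. Kim. Linear-time algorithm for finding a maximum-density segment of a sequence. *Information Processing Letters* 86(6):339–342, 2003. (Only the geometric formulation is used here; see [5] on the time analysis.)
12. Y.-L. Lin, T. Jiang and K.-M. Chao. Efficient algorithms for locating the length-constrained heaviest segments with applications to biomolecular sequence analysis. *Journal of Computer and System Sciences* 65:570–586, 2002.
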